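\documentclass[a4paper]{article}
\usepackage[left=2.3cm,right=2.3cm,top=2.9cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec,hyperref}
\numberwithin{equation}{section}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumptions}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
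\newcommand{\Gin}{\mathrm{Gin}}
\newcommand{\Fer}{\mathrm{Fer}}

\title{Universal optimality of the Ginibre process among stationary determinantal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimise pair energies over all stationary determinantal point processes with a Hermitian kernel and a given intensity. In the plane, we prove that the Ginibre process is the unique minimiser for every Gaussian interaction, and hence for the Riesz and logarithmic ones. This problem had been solved for translation-invariant kernels, a class which does not contain the Ginibre kernel. The proof rests on a description of all stationary determinantal processes by means of a constant magnetic field. This description also shows that, from dimension three on, no process is optimal for all Gaussians at once, and that a number variance of surface order is impossible in odd dimension.
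\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{General setting.}
A point process $\X$ on $\R^d$ is \emph{determinantal} with kernel $K$ if its correlation functions, with respect to Lebesgue measure, are
\begin{equation}\label{det}
\rho_k(x_1,\dots,x_k)=\det_{k\times k}[K(x_i,x_j)],\qquad k\ge1 .
\end{equation}
A self-adjoint, locally trace-class operator $K$ on $L^2(\R^d)$ defines such a process exactly when $0\le K\le1$; see \cite{Soshnikov,HKPV}. These processes describe the positions of free fermions, and their points repel each other. We ask how strong this repulsion can be within the following class.

\begin{assumption}\label{ass}
Let $\rho>0$. We write $\X\in\D_d(\rho)$ if $\X$ is a determinantal process on $\R^d$ such that:
\begin{itemize}[leftmargin=*]\setlength\itemsep{0em}
\item[a)] it has a self-adjoint, locally trace-class kernel $0\le K\le1$;
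\item[b)] its law is invariant under all translations, and its intensity is $\rho$.
\end{itemize}
\end{assumption}

Condition b) bears on the law and not on the kernel. The difference matters, because a \emph{gauge transformation} $K(x,y)\mapsto e^{-i\vartheta(x)}K(x,y)e^{i\vartheta(y)}$ does not change \eqref{det}. No regularity, decay or isotropy is assumed.

For $\X\in\D_d(\rho)$, one has $\rho_2(x,y)=\rho^2-\varphi(x-y)$, where $\varphi(x-y)=|K(x,y)|^2$ is the \emph{correlation hole}. Up to a factor $2$, the mean energy per unit volume for the Gaussian interaction of parameter $\sigma>0$ is
\begin{equation}\label{F}
\int\big(\rho^2-\varphi(x)\big)e^{-\pi\sigma|x|^2}\d x=\rho^2\sigma^{-d/2}-F_\X(\sigma),
\qquad
F_\X(\sigma):=\int\varphi(x)e^{-\pi\sigma|x|^2}\d x .
\end{equation}
Following Cohn and Kumar \cite{CK}, we call $\X$ \emph{universally optimal in $\D_d(\rho)$} if it minimises this energy, that is, maximises $F$, for every $\sigma>0$. By Bernstein's theorem, it then minimises the energy for every completely monotone function of the squared distance.

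\subsection{Fermi ball and Ginibre process.}
The simplest elements of $\D_d(\rho)$ have a translation-invariant kernel,
\begin{equation}\label{TI}
K(x,y)=\int e^{2\pi i\xi\cdot(y-x)}\,T(\xi)\,\d\xi,\qquad 0\le T\le1,\qquad \int T=\rho .
\end{equation}
If $T=\1_\Omega$, where $\Omega$ is the centred ball of volume $\rho$, we call this process the \emph{Fermi ball} and denote it by $\Fer$. For $d=1$ it is the sine process. Borodin and Serfaty \cite[Section 4]{BS} proved, for $d\le2$, that it has the lowest renormalised logarithmic energy among the kernels \eqref{TI}.

They also pointed out that this class leaves out the \emph{Ginibre process} \cite{Ginibre}. This is the element $\Gin$ of $\D_2(\rho)$ with kernel
\begin{equation}\label{Gin}
K(z,z')=\rho\, e^{\pi\rho(\bar z z'-|z|^2/2-|z'|^2/2)},\qquad z,z'\in\C .
\end{equation}
A translation changes \eqref{Gin} by a gauge transformation which cannot be removed. Here
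\[
\varphi(z)=\rho^2e^{-\pi\rho|z|^2},\qquad F_\Gin(\sigma)=\frac{\rho^2}{\rho+\sigma}.
\]
To our knowledge, the minimisation over the whole of $\D_2(\rho)$ has remained open. The first obstacle is to determine what this class consists of.

\subsection{Determinantal processes with a constant magnetic field.}
Write $d=2n+m$ and $x=(z,t)\in\C^n\times\R^m$. Fix $b_1,\dots,b_n>0$ and let $b=b_1\cdots b_n$. On the Hilbert space $\mathcal F=L^2(\R^n)$ of $n$ harmonic oscillators, with annihilation operators $a_j$, consider the Weyl operators
\[
W(z)=\exp\Big(\sum_{j=1}^n\sqrt{\pi b_j}\,(z_ja_j^*-\bar z_ja_j)\Big).
\]
They satisfy $W(z)W(z')=e^{i\omega(z,z')/2}W(z+z')$, where $\omega(z,z')=2\pi\sum_j b_j\operatorname{Im}(z_j\bar z_j')$ is the \emph{magnetic field}. We call \emph{symbol} a measurable family $(T(\xi))_{\xi\in\R^m}$ of operators on $\mathcal F$ such that
\begin{equation}\label{symbol}
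0\le T(\xi)\le1,\qquad b\int\tr T(\xi)\,\d\xi=\rho .
\end{equation}
For $x=(z,t)$ and $y=(z',t')$, the associated kernel is
\begin{equation}\label{KT}
K_T(x,y)=b\int e^{2\pi i\xi\cdot(t'-t)}\tr\big(T(\xi)W(z)^*W(z')\big)\d\xi .
\end{equation}
If $n=0$, then $\mathcal F=\C$ and $b=1$, and we recover \eqref{TI}. If $m=0$, there is no integral and $T$ is a single operator. When this operator is a finite-rank projection, the process is a \emph{Weyl--Heisenberg ensemble} \cite{APRT}, possibly with several windows. The kernel \eqref{Gin} corresponds to $n=1$, $m=0$, $b=\rho$, with $T$ the projection onto the ground state.

Our first result is that there are no other examples.

\begin{theorem}\label{thm:structure}
For every symbol $T$, the kernel $K_T$ defines an element of $\D_d(\rho)$. Conversely, every $\X\in\D_d(\rho)$ has a kernel of the form \eqref{KT} in suitable orthonormal coordinates. If $d\ge3$ and the law of $\X$ is also invariant under rotations, one can take $n=0$.
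\end{theorem}

\subsection{Optimality results.}
In the plane, Theorem~\ref{thm:structure} leaves us with an infinite-dimensional family of competitors for each value of the magnetic field. They include the higher Landau levels and many anisotropic processes. The main result of this article is that the Ginibre process beats all of them, at every length scale.

\begin{theorem}\label{thm:plane}
For every $\X\in\D_2(\rho)$ and every $\sigma>0$,
\[
F_\X(\sigma)\le\frac{\rho^2}{\rho+\sigma}.
\]
If equality holds for one value of $\sigma$, then $\X$ is the Ginibre process.
\end{theorem}

Integrating over $\sigma$ gives sharp bounds for the usual long-range interactions.

\begin{corollary}\label{cor}
Let $\X\in\D_2(\rho)$. Each of the following inequalities is an equality if and only if $\X$ is the Ginibre process.
\begin{itemize}[leftmargin=*]\setlength\itemsep{0em}
\item[1)] For $0<s<2$, one has $\int\varphi(z)|z|^{-s}\d z\le\rho(\pi\rho)^{s/2}\,\Gamma(1-\tfrac s2)$.
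\item[2)] If $\int\varphi=\rho$, then $\int\varphi(z)\log|z|\,\d z\ge-\frac\rho2\big(\gamma+\log(\pi\rho)\big)$, where $\gamma$ is Euler's constant.
\item[3)] If $B_R$ is the ball of radius $R$, then $\lim_{R\to\infty}R^{-1}\Var\X(B_R)\ge\sqrt\rho$, the limit being possibly infinite.
\end{itemize}
\end{corollary}

For $\rho=1$, the integral in 2) is the energy of Borodin and Serfaty, up to normalisation; see \cite[Section 1.1]{Leble}. The hypothesis $\int\varphi=\rho$ means that $K$ is a projection, and it is the condition under which that energy can be finite. Thus 2) solves their minimisation problem over all of $\D_2(1)$, and the minimiser is not the one found in the smaller class.

The picture changes in higher dimension. A magnetic field lowers the energy for interactions of long range, but for $d\ge3$ it raises the energy for interactions of short range.

\begin{theorem}\label{thm:dim}
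The class $\D_d(\rho)$ contains a universally optimal process if and only if $d\le2$.
\end{theorem}

Finally, we consider the fluctuations of the number of points. A process is \emph{hyperuniform of class I} if $\Var\X(B_R)=O(R^{d-1})$; see \cite{Torquato}.

\begin{theorem}\label{thm:var}
Let $\X\in\D_d(\rho)$. Either $d$ is even and $\X$ is a Weyl--Heisenberg ensemble, or there is $c>0$ such that
\begin{equation}\label{logvar}
\Var\X(B_R)\ge c\,R^{d-1}\log R\qquad\text{for all large }R .
\end{equation}
The bound \eqref{logvar} always holds if $d$ is odd. It also holds if $d\ge3$ and the law of $\X$ is invariant under rotations.
\end{theorem}

The order in \eqref{logvar} is that of the Fermi ball \cite{TSZ}. In particular, no element of $\D_3(\rho)$ is hyperuniform of class I.

\begin{remark}
The Ginibre process on $\C^n$ is of class I \cite{MKS} and its pair correlation is radial. This does not contradict Theorem~\ref{thm:var}: for $n\ge2$, its law is invariant under $\mathrm U(n)$ but not under $\mathrm{SO}(2n)$. Note also that our proofs use the invariance of all the correlation functions. They do not show whether an analogue of Theorem~\ref{thm:plane} holds when only the intensity is assumed constant, and they do not cover non-Hermitian kernels.
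\end{remark}

\subsection{Related optimisation problems.}
The closest earlier work is the theorem of Borodin and Serfaty \cite{BS} recalled above. Their energy was extended to Riesz interactions by Lebl\'e \cite{Leble}, who also raised the question of minimising it over natural subclasses of stationary processes. In spatial statistics, Biscio and Lavancier \cite{BL} identified the Fermi ball as the most repulsive determinantal process, again among translation-invariant kernels. Beltr\'an, Marzo and Ortega-Cerd\`a \cite{BMO} studied the corresponding problem for rotation-invariant kernels on spheres.

M{\o}ller and O'Reilly \cite{MO} measure repulsion without any invariance of the kernel. Sharpening a result of Goldman \cite{Goldman}, they show that the reduced Palm process at the origin is obtained from $\X$ by deleting at most one point, whose intensity is $\varphi/\rho$. They use this point to compare the Ginibre process with the Fermi ball. In these terms, Theorem~\ref{thm:plane} says that the squared distance to the deleted point has the largest Laplace transform in the Ginibre case.

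Weyl--Heisenberg ensembles were introduced by Abreu, Pereira, Romero and Torquato \cite{APRT}, who proved that they are of class I for well-localised windows. Kernels which are equivariant up to a phase are also studied by Bj\"orklund and Byl\'ehn \cite{BB}. In these works the form of the kernel is a hypothesis, whereas Theorem~\ref{thm:structure} derives it from stationarity. The question of which kernels define the same process was answered by Stevens \cite{Stevens} for symmetric kernels. Hermitian kernels carry an additional ambiguity, due to complex conjugation, which we remove by using the connectedness of the translation group.

\subsection{Proof strategy and techniques.}
The argument has three steps.
\begin{itemize}[leftmargin=*]\setlength\itemsep{0em}
\item[1] In Section~\ref{sec:structure}, we write $K$ as the Gram kernel of a family of vectors. The correlation functions give access to the modulus and the real part of the cyclic products of $K$ along chordless cycles, as in the principal minor assignment problem \cite{RKT}. A quantity which depends continuously on a translation and takes at most two values is constant, so all cyclic products are invariant. These products determine the vectors up to phases and a unitary map; for finite families, see \cite{CW}. We thus obtain a projective representation of $\R^d$, whose commutator is the magnetic field.

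\item[2] In Section~\ref{sec:plane}, we express $F_\X(\sigma)$ through the Hilbert--Schmidt norm of the image of $T$ under the quantum attenuator. A majorisation theorem of De Palma, Trevisan and Giovannetti \cite{DTG} shows that, for a fixed field, it is best to fill the Landau levels in order. It then remains to compare different fields. This is done by a sharp inequality for the minimum of two independent thinned counts (Lemma~\ref{lem:bin}), in which equality selects one completely filled level.

\item[3] In Section~\ref{sec:asymp}, we study the two ends of the range of $\sigma$. As $\sigma\to\infty$, the energy is governed by the kinetic energy of the fermions. We bound the latter by the convexity argument behind the Berezin--Li--Yau inequality for a constant field \cite{ELV}. As $\sigma\to0$, the energy and the number variance are governed by the jumps of $\xi\mapsto T(\xi)$, which cannot be avoided when $m\ge1$.
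\end{itemize}
These results are assembled in Section~\ref{sec:conclusion}.

\subsection{Notations.}
\begin{itemize}[leftmargin=*]\setlength\itemsep{0em}
\item Inner products are antilinear in the first variable, and $|u\rangle\langle u|$ is the operator $v\mapsto\langle u,v\rangle u$.
\item $\|A\|_{\rm H}$ is the Hilbert--Schmidt norm of an operator, and $|A|$ is the Lebesgue measure of a set.
\item $Z$ is a standard Gaussian vector in $\R^d$. Thus $Z/\sqrt{2\pi\sigma}$ has density $\sigma^{d/2}e^{-\pi\sigma|x|^2}$.
\item We use the Plancherel formula for Weyl operators \cite[Chapter 1]{Folland}: if $A$ is trace-class on $\mathcal F$, then
\begin{equation}\label{Planch}
b\int_{\C^n}|\tr(AW(z))|^2\d z=\|A\|_{\rm H}^2 .
\end{equation}
\end{itemize}

\section{Recovering the magnetic field}\label{sec:structure}

This section contains the proof of Theorem~\ref{thm:structure}. Let $\X\in\D_d(\rho)$. Since $K^{1/2}\1_A$ is Hilbert--Schmidt for every bounded set $A$, the vectors $u_y=K^{1/2}(\cdot,y)$ form a measurable family in a separable Hilbert space, and \eqref{det} holds with
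\[
K(x,y)=\langle u_x,u_y\rangle .
\]
For any Gram kernel, the condition $K\le1$ is equivalent to the Bessel inequality
\begin{equation}\label{Bessel}
\int|\langle u_x,v\rangle|^2\d x\le\|v\|^2\qquad\text{for all }v .
\end{equation}
We set $\Pi_x=|u_x\rangle\langle u_x|$. These operators are unaffected by gauge transformations.

\subsection{Invariance of cyclic products.}
We first dispose of null sets.

\begin{lemma}\label{lem:cont}
After a modification of $u$ on a null set, $\|u_x\|^2=\rho$ for all $x$, and $x\mapsto\Pi_x$ is continuous in Hilbert--Schmidt norm.
\end{lemma}

\begin{proof}
The invariance of $\rho_1$ and $\rho_2$ gives $\|u_x\|^2=\rho$ almost everywhere, and a measurable function $g$ such that
\[
\|\Pi_x-\Pi_y\|_{\rm H}^2=2\big(\rho^2-|\langle u_x,u_y\rangle|^2\big)=g(x-y)^2\qquad\text{for almost every }(x,y).
\]
For almost every $h$, the number $|g(h)|$ is the norm of $x\mapsto\Pi_{x+h}-\Pi_x$ in $L^2([0,1]^d)$. Translations are continuous in $L^2$, so that $\varepsilon(\delta):=\operatorname{ess\,sup}_{|h|\le2\delta}|g(h)|$ tends to $0$ with $\delta$.

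Let $\Pi^\delta_x$ be the average of $\Pi$ over the ball of centre $x$ and radius $\delta$. It is continuous in $x$, and $\|\Pi_x^\delta-\Pi_x^{\delta'}\|_{\rm H}\le\varepsilon(\delta)$ for all $x$ and all $\delta'\le\delta$. Hence $\Pi^\delta$ converges uniformly to a continuous function, which equals $\Pi$ almost everywhere by Lebesgue's differentiation theorem. The set of positive rank-one operators of trace $\rho$ is closed, so the limit takes all its values in this set.
\end{proof}

From now on, $u$ is chosen as in Lemma~\ref{lem:cont}. The correlation functions are polynomials in the \emph{cyclic products}
\[
\tr(\Pi_{x_1}\cdots\Pi_{x_k})=\langle u_{x_1},u_{x_2}\rangle\langle u_{x_2},u_{x_3}\rangle\cdots\langle u_{x_k},u_{x_1}\rangle .
\]
In particular they are continuous, and their invariance properties hold at every point. Let $\mathcal G$ be the group of translations, or the group of all orientation-preserving isometries if the law of $\X$ is invariant under rotations. In both cases $\mathcal G$ is connected.

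\begin{lemma}\label{lem:cyc}
For all $x_1,\dots,x_k\in\R^d$, the number $c(g)=\tr(\Pi_{gx_1}\cdots\Pi_{gx_k})$ does not depend on $g\in\mathcal G$.
\end{lemma}

\begin{proof}
Let $G_{ij}(g)=\langle u_{gx_i},u_{gx_j}\rangle$. The principal minors of this matrix are values of correlation functions, so they do not depend on $g$. The minors of sizes $1$ and $2$ show that $|G_{ij}|$ is constant for all $i,j$. Therefore $|c|$ is constant, and the claim holds for $k\le2$.

We argue by induction on $k\ge3$. Suppose first that $G_{ij}\ne0$ for two distinct indices which are not neighbours on the cycle $(1,\dots,k)$. This chord cuts the cycle into two shorter ones, whose cyclic products multiply to $c\,|G_{ij}|^2$. By the induction hypothesis, $c$ is constant.

If there is no such chord, the only permutations which contribute to $\det G$ are the two full cycles and products of disjoint transpositions. Thus $\det G$ is the sum of $2(-1)^{k-1}\operatorname{Re}c$ and of a polynomial in the $|G_{ij}|$. It follows that $\operatorname{Re}c$ is constant, so $c$ takes at most two values. Since $c$ is continuous and $\mathcal G$ is connected, it is constant.
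\end{proof}

\subsection{Magnetic translations.}
Let $\mathcal H$ be the closed span of the vectors $u_x$.

\begin{proposition}\label{prop:rep}
There are an antisymmetric bilinear form $\omega$ on $\R^d$ and a strongly continuous family of unitary operators $(U_h)_{h\in\R^d}$ on $\mathcal H$ such that
\begin{equation}\label{rep}
U_h\Pi_xU_h^*=\Pi_{x+h},\qquad U_hU_{h'}=e^{i\omega(h,h')/2}U_{h+h'} .
\end{equation}
If $d\ge3$ and the law of $\X$ is invariant under rotations, then $\omega=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cont}, any two points are joined by a finite chain along which consecutive vectors $u_x$ are not orthogonal. This has two consequences. First, for any base point $y$, the vectors $\Pi_{x_1}\cdots\Pi_{x_k}u_y$ span a dense subspace of $\mathcal H$. Second, a bounded operator which commutes with every $\Pi_x$ is scalar. Indeed, each $u_x$ is an eigenvector of this operator and of its adjoint, so the eigenvalues agree for non-orthogonal vectors.

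For $g\in\mathcal G$, set
\begin{equation}\label{Ug}
U_g\,\Pi_{x_1}\cdots\Pi_{x_k}u_0=\Pi_{gx_1}\cdots\Pi_{gx_k}u_{g0}.
\end{equation}
The inner product of two vectors of the form $\Pi_{x_1}\cdots\Pi_{x_k}u_0$ is a cyclic product. By Lemma~\ref{lem:cyc}, formula \eqref{Ug} therefore defines a unitary operator, and $U_g\Pi_xU_g^*=\Pi_{gx}$. By the second observation above, this relation determines $U_g$ up to a phase. Hence $g\mapsto U_g$ is a projective representation.

For a small translation $h$, we may take for $u_h$ a positive multiple of $\Pi_hu_0$. Then \eqref{Ug} is strongly continuous in $h$ near $0$. A continuous projective representation of $\R$ lifts to a strongly continuous unitary group \cite{Bargmann}, and we apply this to each coordinate axis. The commutator of the $j$th and $l$th groups, at times $s$ and $s'$, is a scalar and a continuous bicharacter. It is thus of the form $e^{i\omega_{jl}ss'}$. The product of the $d$ groups, multiplied by a quadratic phase, satisfies \eqref{rep}.

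Finally, $U_hU_{h'}U_h^*U_{h'}^*=e^{i\omega(h,h')}$, whatever the choice of phases. If $R\in\mathcal G$ is a rotation, then $U_RU_hU_R^*$ equals $U_{Rh}$ up to a phase, so that $\omega(Rh,Rh')=\omega(h,h')$. If $d\ge3$ and $h\perp h'$, some rotation fixes $h$ and reverses $h'$. This forces $\omega=0$.
\end{proof}

\subsection{The symbol.}\label{sec:symbol}
We can now identify the kernel.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $T(\xi)\ge0$ be any measurable family with integrable trace. Then $K_T$ is the Gram kernel of the vectors
\[
v_{(z,t)}:\xi\mapsto\sqrt b\,e^{2\pi i\xi\cdot t}\,W(z)T(\xi)^{1/2},
\]
which lie in the space of square-integrable functions with Hilbert--Schmidt values. For $A$ in this space, Plancherel's formula in $t$ and \eqref{Planch} give
\[
\int|\langle v_x,A\rangle|^2\d x=\int\|A(\xi)T(\xi)^{1/2}\|_{\rm H}^2\,\d\xi .
\]
By \eqref{Bessel}, it follows that
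\begin{equation}\label{contraction}
K_T\le1\quad\Longleftrightarrow\quad T(\xi)\le1\ \text{ for almost every }\xi .
\end{equation}
Moreover, a translation changes $K_T$ by a gauge transformation, and $K_T(x,x)=b\int\tr T$. This proves the first assertion.

Conversely, let $\X\in\D_d(\rho)$ and let $U$ satisfy \eqref{rep}. After a gauge transformation, $u_x=U_xu_0$. Choose orthonormal coordinates $(z,t)\in\C^n\times\R^m$ in which $\omega=2\pi\sum_jb_j\operatorname{Im}(z_j\bar z'_j)$, with $b_j>0$. By the Stone--von Neumann theorem \cite[Chapter 1]{Folland}, one has $\mathcal H=\mathcal F\otimes\mathcal K$ and $U_{(z,0)}=W(z)\otimes1$. The operators $U_{(0,t)}$ commute with these and form a unitary group, so that
\[
U_{(z,t)}=W(z)\otimes\int e^{2\pi i\xi\cdot t}E(\d\xi)
\]
for a spectral measure $E$ on $\mathcal K$. Define a measure $\tau$ on $\R^m$, with values in the positive trace-class operators on $\mathcal F$, by $\tr(S\tau(A))=\langle u_0,(S\otimes E(A))u_0\rangle$ for all bounded $S$. Then
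\[
\langle u_0,u_{(z,t)}\rangle=\int e^{2\pi i\xi\cdot t}\tr\big(W(z)\tau(\d\xi)\big).
\]
By \eqref{Bessel}, the left-hand side is square-integrable on $\R^d$. Hence, for almost every $z$, the finite measure $\tr(W(z)\tau)$ has a square-integrable Fourier transform and is absolutely continuous. If $|A|=0$, we get $\tr(W(z)\tau(A))=0$ for almost every $z$. By continuity this holds at $z=0$, that is, $\tau(A)=0$.

By the Radon--Nikodym theorem, applied to the matrix entries, $\tau(\d\xi)=b\,T(\xi)\d\xi$ with $T\ge0$ and $b\int\tr T=\|u_0\|^2=\rho$. Then $\langle U_xu_0,U_yu_0\rangle=K_T(x,y)$, and $T\le1$ by \eqref{contraction}. The last assertion of the theorem is contained in Proposition~\ref{prop:rep}.
\end{proof}

For later use, we record that \eqref{KT} and \eqref{Planch} give
\begin{equation}\label{phi}
\varphi(z,t)=\Big|b\int e^{2\pi i\xi\cdot t}\tr\big(T(\xi)W(z)\big)\d\xi\Big|^2,
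\qquad
\int\varphi=b\int\|T(\xi)\|_{\rm H}^2\,\d\xi\le\rho .
\end{equation}
The last inequality is an equality if and only if almost every $T(\xi)$ is a projection.

\section{Gaussian energies in the plane}\label{sec:plane}

For $d=2$, Theorem~\ref{thm:structure} leaves two cases, $n=0$ and $n=1$. We treat them in the following two propositions.

\begin{proposition}\label{prop:zero}
Let $d\ge1$ and let $\X$ have the kernel \eqref{TI}. Then $F_\X(\sigma)\le F_\Fer(\sigma)$ for all $\sigma>0$. If $d=2$, then $F_\Fer(\sigma)<\rho^2/(\rho+\sigma)$.
\end{proposition}

\begin{proposition}\label{prop:field}
Let $\X\in\D_2(\rho)$ have the kernel \eqref{KT} with $n=1$ and $m=0$. Then $F_\X(\sigma)\le\rho^2/(\rho+\sigma)$ for all $\sigma>0$. If equality holds for one $\sigma$, then $\X$ is the Ginibre process.
\end{proposition}

Both reduce to an inequality for sums of Bernoulli variables, which we prove first.

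\subsection{An inequality for thinned counts.}
Fix $0<p<1$ and let $q=1-p$. For $r=k+\theta$, with $k\ge0$ an integer and $0\le\theta<1$, let $S_r$ be the sum of $k$ Bernoulli variables of mean $p$ and one of mean $\theta p$, all independent.

\begin{lemma}\label{lem:bin}
For every $r>0$,
\begin{equation}\label{bin}
\sum_{j\ge0}\P(S_r>j)^2\le\frac{(rp)^2}{rp+q},
\end{equation}
with equality if and only if $r=1$. If $S$ is a Poisson variable of mean $y>0$, then
\begin{equation}\label{poi}
\sum_{j\ge0}\P(S>j)^2<\frac{y^2}{y+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S_r'$ be an independent copy of $S_r$, let $D_r=S_r-S_r'$ and let $\ell(r)=\frac12\E|D_r|$. The left-hand side of \eqref{bin} is $\E\min(S_r,S_r')=rp-\ell(r)$. We must therefore prove that
\[
\ell(r)\ge\lambda(r):=\frac{rpq}{rp+q}.
\]
For an integer $k\ge0$, set $\alpha_k=\P(D_k=0)$ and $\beta_k=\P(D_k=1)=\P(D_k=-1)$. We need three relations.

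For $0\le\theta\le1$, the variable $D_{k+\theta}$ is obtained from $D_k$ by adding an independent step, which equals each of $\pm1$ with probability $\theta p(1-\theta p)$ and vanishes otherwise. This step changes the mean of the absolute value only on the event $D_k=0$. Hence
\begin{equation}\label{r1}
\ell(k+\theta)=\ell(k)+\theta p(1-\theta p)\,\alpha_k .
\end{equation}
Next, $D_{k+1}$ is a sum of $k+1$ exchangeable steps and $|D_{k+1}|=D_{k+1}\sgn D_{k+1}$. Isolating one step gives
\begin{equation}\label{r2}
\ell(k+1)=\tfrac12(k+1)pq\;\E\big[\sgn(D_k+1)-\sgn(D_k-1)\big]=(k+1)pq\,(\alpha_k+\beta_k).
\end{equation}
Finally, $\P(S_k=j+1)=\frac{(k-j)p}{(j+1)q}\,\P(S_k=j)$ for $0\le j\le k$. Multiplying by $\P(S_k=j)$ and summing, we obtain
\begin{equation}\label{r3}
\beta_k\le\frac{kp}{q}\,\alpha_k,\qquad\text{with strict inequality if }k\ge1 .
\end{equation}

\noindent\underline{Integer $r$.} By \eqref{r2} and \eqref{r3},
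\begin{equation}\label{alpha}
\alpha_k\ge\frac{\ell(k+1)}{(k+1)p\,(q+kp)} .
\end{equation}
Inserting this in \eqref{r1} with $\theta=1$, we find for $k\ge1$,
\[
\ell(k)=\ell(k+1)-pq\,\alpha_k<\ell(k+1)\Big(1-\frac{q}{(k+1)(q+kp)}\Big)=\ell(k+1)\,\frac{\lambda(k)}{\lambda(k+1)} .
\]
Thus $\ell/\lambda$ is strictly increasing on the positive integers. Since $\ell(1)=pq=\lambda(1)$, the claim holds for integer $r$.

\smallskip
\noindent\underline{Non-integer $r$.} Let $k\ge0$ and $0<\theta<1$. By \eqref{alpha} and the integer case,
\[
\alpha_k\ge\frac{q}{(q+kp)(q+(k+1)p)},\qquad\text{while}\qquad
\lambda(k+\theta)-\lambda(k)=\frac{\theta pq^2}{(q+kp)(q+(k+\theta)p)} .
\]
Using \eqref{r1} and $\ell(k)\ge\lambda(k)$, we conclude that
\[
\ell(k+\theta)-\lambda(k+\theta)\ge\frac{\theta pq}{q+kp}\bigg(\frac{1-\theta p}{q+(k+1)p}-\frac{q}{q+(k+\theta)p}\bigg).
\]
After reduction to a common denominator, the numerator of the bracket is $(1-\theta)(k+\theta)p^2>0$.

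\smallskip
\noindent\underline{Poisson case.} Let $D$ be the difference of two independent Poisson variables of mean $y$. Set $\ell(y)=\frac12\E|D|$, $\alpha=\P(D=0)$ and $\beta=\P(D=1)$. The three relations become
\[
\ell'(y)=\tfrac12\E\big[|D+1|+|D-1|-2|D|\big]=\alpha,\qquad \ell(y)=y(\alpha+\beta),\qquad \beta<y\alpha .
\]
Hence $\ell'/\ell>\frac1{y(1+y)}$, so that $\ell(y)(1+y)/y$ is strictly increasing. It tends to $1$ as $y\to0$. Therefore $\ell(y)>y/(1+y)$, which is \eqref{poi}.
\end{proof}

\subsection{Zero field; Proof of Proposition~\ref{prop:zero}.}
Let $\gamma_\sigma(\xi)=\sigma^{-d/2}e^{-\pi|\xi|^2/\sigma}$. By \eqref{TI},
\begin{equation}\label{Fzero}
F_\X(\sigma)=\iint T(\xi)T(\eta)\gamma_\sigma(\xi-\eta)\,\d\xi\,\d\eta .
\end{equation}
By Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}, this does not decrease when $T$ is replaced by its symmetric decreasing rearrangement $T^*$. The convolution of $\gamma_\sigma$ with a symmetric decreasing function is symmetric decreasing. Since $0\le T^*\le1$ and $\int T^*=\rho$, we may then replace the two copies of $T^*$, one after the other, by $\1_\Omega$. This proves the first claim, by the method used in \cite{BS}.

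Now let $d=2$ and $y=\rho/\sigma$. We rescale, and use the classical diagonalisation of the Toeplitz operator of a disc \cite{Daubechies}. Namely, $e^{-|w-w'|^2}=e^{-|w|^2-|w'|^2}\big|\sum_j(w\bar w')^j/j!\big|^2$, and integration over the angles gives
\[
F_\Fer(\sigma)=\frac\sigma{\pi^2}\iint_{|w|^2,|w'|^2\le y}e^{-|w-w'|^2}\d w\,\d w'
=\sigma\sum_{j\ge0}\Big(\int_0^y\frac{s^j}{j!}e^{-s}\d s\Big)^2=\sigma\sum_{j\ge0}\P(S>j)^2 ,
\]
where $S$ is Poisson of mean $y$. By \eqref{poi}, this is less than $\sigma y^2/(y+1)=\rho^2/(\rho+\sigma)$. \qed

\subsection{Non-zero field; Proof of Proposition~\ref{prop:field}.}
Here $T$ is a single operator with $0\le T\le1$ and $r:=\tr T=\rho/b$. Let $(e_j)_{j\ge0}$ be the eigenbasis of $N=a^*a$. For $0<p<1$ and $q=1-p$, the \emph{attenuator} is the trace-preserving map
\begin{equation}\label{Kraus}
\Phi_p(T)=\sum_{l\ge0}A_lTA_l^*,\qquad A_l=\sqrt{q^l/l!}\;p^{N/2}a^l .
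\end{equation}
It satisfies \cite[Section II]{DTG}
\begin{equation}\label{char}
\tr\big(\Phi_p(T)W(z)\big)=e^{-\pi bq|z|^2/2}\tr\big(TW(\sqrt p\,z)\big).
\end{equation}
We use the following result.

\begin{theorem}[{De Palma--Trevisan--Giovannetti \cite[Theorem V.3]{DTG}}]\label{thm:DTG}
Let $T\ge0$ be trace-class with eigenvalues $t_0\ge t_1\ge\cdots$, and let $T^\downarrow=\sum_jt_j|e_j\rangle\langle e_j|$. Then the spectrum of $\Phi_p(T)$ is majorised by that of $\Phi_p(T^\downarrow)$. In particular, $\|\Phi_p(T)\|_{\rm H}\le\|\Phi_p(T^\downarrow)\|_{\rm H}$.
\end{theorem}

Choose $p=b/(b+\sigma)$, so that $bq/p=\sigma$. By \eqref{Planch}, \eqref{char} and a change of variables,
\[
\|\Phi_p(T)\|_{\rm H}^2=\frac bp\int|\tr(TW(z))|^2e^{-\pi\sigma|z|^2}\d z .
\]
Comparing with \eqref{phi}, we obtain
\begin{equation}\label{FPhi}
F_\X(\sigma)=b\,p\,\|\Phi_p(T)\|_{\rm H}^2 .
\end{equation}

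\noindent\underline{Reduction to Landau levels.} Write $r=k+\theta$ as above, and let $T_r=\sum_{j<k}|e_j\rangle\langle e_j|+\theta|e_k\rangle\langle e_k|$. We claim that
\begin{equation}\label{fill}
\|\Phi_p(T)\|_{\rm H}\le\|\Phi_p(T_r)\|_{\rm H}.
\end{equation}
Suppose that $T$ has finite rank $M$. The vector of its non-zero eigenvalues lies in the polytope $\{t\in[0,1]^M:\sum t_j=r\}$. At each vertex of this polytope, all coordinates but at most one belong to $\{0,1\}$. Hence $T$ is a convex combination of operators $T'$ with $(T')^\downarrow=T_r$, and \eqref{fill} follows from Theorem~\ref{thm:DTG} and the triangle inequality. In general, we truncate the spectral decomposition of $T$ and pass to the limit, since $\Phi_p$ and $r\mapsto T_r$ are continuous in trace norm.

\smallskip
\noindent\underline{Comparison of the fields.} By \eqref{Kraus}, one has $\Phi_p(|e_i\rangle\langle e_i|)=\sum_j\P(S_i=j)|e_j\rangle\langle e_j|$. Thus $\Phi_p(T_r)$ is diagonal, with entries
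\[
\sum_{i<k}\P(S_i=j)+\theta\,\P(S_k=j)=\frac1p\,\P(S_r>j),\qquad j\ge0 .
\]
To see this equality, decompose the event $S_r>j$ according to the trial at which the $(j+1)$st success occurs. By \eqref{FPhi}, \eqref{fill} and Lemma~\ref{lem:bin},
\begin{equation}\label{main}
F_\X(\sigma)\le\frac bp\sum_{j\ge0}\P(S_r>j)^2\le\frac{b\,r^2}{r+q/p}=\frac{\rho^2}{\rho+\sigma}.
\end{equation}

\noindent\underline{Case of equality.} Suppose that $F_\X(\sigma)=\rho^2/(\rho+\sigma)$. By Lemma~\ref{lem:bin}, $r=1$ and $b=\rho$. By \eqref{FPhi}, the positive operator $\Phi_p(T)$ has trace $1$ and Hilbert--Schmidt norm $1$, so it equals $|f\rangle\langle f|$ for some $f$. It is classical that only coherent states have this property \cite{AFLP}; we include the argument.

Let $\psi$ be an eigenvector of $T$ with a non-zero eigenvalue. By \eqref{Kraus}, both $A_0\psi$ and $A_1\psi$ are multiples of $f$. As $A_0=p^{N/2}$ is injective, $T$ has rank one and $A_1\psi$ is a multiple of $A_0\psi$. In coordinates, this reads $\sqrt{j+1}\,\psi_{j+1}=\zeta\psi_j$ for some $\zeta\in\C$. Therefore $\psi$ is proportional to $W(w)e_0$ for some $w\in\C$. Since $W(z)W(w)=e^{i\omega(z,w)}W(w)W(z)$, the kernel $K_T$ is a gauge transform of $\rho\langle W(z)e_0,W(z')e_0\rangle$, which is \eqref{Gin}. \qed

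\section{Short and long range asymptotics}\label{sec:asymp}

We return to arbitrary dimension. The next three propositions describe the effect of the magnetic field at short range, at long range, and on the number variance.

\subsection{Short range.}

\begin{proposition}\label{prop:short}
Let $d\ge3$ and $\X\in\D_d(\rho)$. If the form $\omega$ of Proposition~\ref{prop:rep} is not zero, then $F_\X(\sigma)<F_\Fer(\sigma)$ for all large $\sigma$.
\end{proposition}

\begin{proof}
For $x\in\R^d$, write $U_{sx}=e^{2\pi isP_x}$ with $P_x$ self-adjoint. Let $V(x)\in[0,\infty]$ be the variance of the spectral measure of $P_x$ in the state $u_0/\sqrt\rho$. If $Y,Y'$ are independent with this law, then $\rho^2-\varphi(sx)=\rho^2\,\E[1-\cos2\pi s(Y-Y')]$. By Fatou's lemma and the bound $1-\cos v\le v^2/2$,
\begin{equation}\label{V}
\frac{\rho^2-\varphi(sx)}{s^2}\le4\pi^2\rho^2V(x),\qquad\lim_{s\to0}\frac{\rho^2-\varphi(sx)}{s^2}=4\pi^2\rho^2V(x).
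\end{equation}
Since $\rho^2-\sigma^{d/2}F_\X(\sigma)=\E\big[\rho^2-\varphi(Z/\sqrt{2\pi\sigma})\big]$, another application of Fatou's lemma gives
\[
\kappa(\X):=\lim_{\sigma\to\infty}\sigma\big(\rho^2-\sigma^{d/2}F_\X(\sigma)\big)=2\pi\rho^2\,\E V(Z)\in[0,\infty].
\]
For the Fermi ball, $\kappa(\Fer)=2\pi\rho\int_\Omega|\xi|^2\d\xi$. It suffices to prove that $\kappa(\X)>\kappa(\Fer)$, and we may assume that $\kappa(\X)$ is finite.

Recall that $2(\rho^2-\varphi(x))=\|\Pi_x-\Pi_0\|_{\rm H}^2$. By \eqref{V} and the triangle inequality, $\sqrt V$ is subadditive. Being finite almost everywhere, it is finite everywhere. Thus $u_0$ lies in the domain of every $P_x$, and $x\mapsto P_xu_0$ is linear. Multiplying $U_x$ by a character of $\R^d$ preserves \eqref{rep}, so we may assume that $\langle u_0,P_xu_0\rangle=0$ for all $x$. Let $T$ be the symbol constructed in Section~\ref{sec:symbol} from this choice of $U$. Summing $\|P_xu_0\|^2$ over the coordinate vectors, we get
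\[
\kappa(\X)=2\pi\rho\;b\int\tr\big(T(\xi)(H+|\xi|^2)\big)\d\xi,\qquad H=\sum_{j=1}^n\frac{b_j}\pi\Big(a_j^*a_j+\frac12\Big).
\]
Let $\Lambda$ be the squared radius of $\Omega$. By \eqref{symbol},
\begin{equation}\label{bath}
\frac{\kappa(\X)}{2\pi\rho}\ge\Lambda\rho-b\int_{\R^m}\tr\big(\Lambda-H-|\xi|^2\big)_+\d\xi .
\end{equation}
If $g\ge0$ is convex on $[0,\infty)$ with compact support, the midpoint rule gives
\[
b_j\sum_{k\ge0}g\Big(\frac{b_j}\pi\big(k+\tfrac12\big)\Big)\le\pi\int_0^\infty g(s)\,\d s=\int_{\R^2}g(|\eta|^2)\,\d\eta ,
\]
with strict inequality if $g$ is strictly convex near $0$. We apply this to the $n\ge1$ oscillators in turn. At each step, $g$ is a multiple of a power $(\Lambda'-s)_+^\nu$ with $\nu\ge1$. At the last step,
\[
g(s)=\int_{\R^{d-2}}(\Lambda-s-|\xi|^2)_+\d\xi=c_d\,(\Lambda-s)_+^{d/2},
\]
which is strictly convex near $0$ because $d\ge3$. Hence the right-hand side of \eqref{bath} is strictly larger than
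\[
\Lambda\rho-\int_{\R^d}(\Lambda-|\xi|^2)_+\d\xi=\int_\Omega|\xi|^2\d\xi . \qedhere
\]
\end{proof}

\subsection{Long range.}
We will use two elementary facts about balls. With $v_{d-1}$ the volume of the unit ball of $\R^{d-1}$ and some $c_d>0$,
\begin{equation}\label{balls}
c_d\min(|x|,R)\le\frac{|B_R\setminus(B_R+x)|}{R^{d-1}}\le v_{d-1}|x|,
\qquad
\lim_{R\to\infty}\frac{|B_R\setminus(B_R+x)|}{R^{d-1}}=v_{d-1}|x| .
\end{equation}

\begin{proposition}\label{prop:long}
Let $d\ge2$. There is $\Y\in\D_d(\rho)$ such that $F_\Y(\sigma)>F_\Fer(\sigma)$ for all small $\sigma$.
\end{proposition}

\begin{proof}
By \eqref{Fzero} and \eqref{balls}, there is $c>0$ such that
\[
\rho-F_\Fer(\sigma)=\E\,\big|\Omega\setminus(\Omega+\sqrt{\sigma/2\pi}\,Z)\big|\ge c\sqrt\sigma,\qquad 0<\sigma\le1 .
\]
Let $n=\lfloor d/2\rfloor$, let $b_1=\dots=b_n=\beta$, and let $Q$ be the projection onto the ground state of $\mathcal F$. If $d$ is even, take $\beta^n=\rho$ and $T=Q$. Then $F_\Y(\sigma)=\rho\,(\beta/(\beta+\sigma))^n=\rho-O(\sigma)$.

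If $d$ is odd, take $T(\xi)=\1_{[0,L]}(\xi)\,Q$ with $\beta^nL=\rho$. Then $\varphi$ is a product, and the one-dimensional case of \eqref{Fzero} gives
\[
F_\Y(\sigma)=\beta^n\Big(\frac{\beta}{\beta+\sigma}\Big)^n\iint_{[0,L]^2}\frac{e^{-\pi(\xi-\eta)^2/\sigma}}{\sqrt\sigma}\,\d\xi\,\d\eta
\ge\rho\Big(1-\frac{n\sigma}\beta-\frac{\sqrt\sigma}{\pi L}\Big).
\]
It remains to fix $L$ so large that $\rho/(\pi L)<c$.
\end{proof}

\subsection{Number variance.}
By \eqref{det}, every $\X\in\D_d(\rho)$ satisfies
\begin{equation}\label{variance}
\Var\X(B_R)=\Big(\rho-\int\varphi\Big)|B_R|+\int\varphi(x)\,|B_R\setminus(B_R+x)|\,\d x ,
\end{equation}
and both terms are non-negative by \eqref{phi}.

\begin{proposition}\label{prop:var}
Let $\X$ have the kernel \eqref{KT}. Then \eqref{logvar} holds, unless $m=0$ and $T$ is a projection.
\end{proposition}

\begin{proof}
If $\int\varphi<\rho$, the first term of \eqref{variance} is of order $R^d$. By \eqref{phi}, we may therefore assume that $T(\xi)$ is a projection for almost every $\xi$, and that $m\ge1$.

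Fix a unit vector $e\in\R^m$ and let
\[
w(s)=\int\big|\tr T(\xi+se)-\tr T(\xi)\big|\,\d\xi .
\]
This function is continuous and subadditive. It is positive for $s>0$, because a non-zero integrable function is not periodic. For $0<s\le1$, let $k=\lceil1/s\rceil$. Then $ks\in[1,2]$, so that $w(s)\ge w(ks)/k\ge c\,s$, with $c=\frac12\min_{[1,2]}w$.

Two finite-rank projections satisfy $\|Q-Q'\|_{\rm H}^2=\tr Q+\tr Q'-2\tr(QQ')\ge|\tr Q-\tr Q'|$. By \eqref{phi} and the Plancherel formulas, it follows that for $0<s\le1$,
\[
\int\varphi(z,t)\,|e^{2\pi is\,e\cdot t}-1|^2\,\d z\,\d t=b\int\|T(\xi+se)-T(\xi)\|_{\rm H}^2\,\d\xi\ge b\,c\,s .
\]
We integrate this against $s^{-2}\d s$ over $[1/R,1]$. Since $\int_{1/R}^1|e^{2\pi isv}-1|^2s^{-2}\d s\le2\pi^2\min(|v|,R)$, we obtain
\[
2\pi^2\int\varphi(x)\min(|x|,R)\,\d x\ge b\,c\log R .
\]
Together with \eqref{balls} and \eqref{variance}, this proves \eqref{logvar}.
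\end{proof}

\section{Conclusion: Proofs of the optimality results}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
By Theorem~\ref{thm:structure}, $\X$ has a kernel \eqref{KT} with $n=0$ or $n=1$. In the first case, the inequality is strict by Proposition~\ref{prop:zero}. The second case is Proposition~\ref{prop:field}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We write the three functions of $z$ as mixtures of Gaussians. For 1), Tonelli's theorem gives
\[
\int\varphi(z)|z|^{-s}\d z=\frac{\pi^{s/2}}{\Gamma(s/2)}\int_0^\infty F_\X(\sigma)\,\sigma^{s/2-1}\d\sigma .
\]
If $\int\varphi=\rho$, we also have
\[
\int\varphi(z)\log(\pi|z|^2)\,\d z=\int_0^\infty\big(\rho e^{-\sigma}-F_\X(\sigma)\big)\frac{\d\sigma}\sigma,
\qquad
\int\varphi(z)|z|\,\d z=\frac1{2\pi}\int_0^\infty\big(\rho-F_\X(\sigma)\big)\frac{\d\sigma}{\sigma^{3/2}} .
\]
The exchange of integrals in the logarithmic case is allowed because $\varphi\le\rho^2$, so the negative part is integrable. By \eqref{balls}, \eqref{variance} and Fatou's lemma, the limit in 3) equals $2\int\varphi(z)|z|\,\d z$ if $\int\varphi=\rho$, and is infinite otherwise.

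If $\X$ is not the Ginibre process, then $F_\X(\sigma)<F_\Gin(\sigma)$ for all $\sigma>0$ by Theorem~\ref{thm:plane}. The three strict inequalities follow. The constants are the values of the integrals for $\varphi(z)=\rho^2e^{-\pi\rho|z|^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
If $d=1$, then necessarily $n=0$ in Theorem~\ref{thm:structure}, and the sine process is universally optimal by Proposition~\ref{prop:zero}. The case $d=2$ is Theorem~\ref{thm:plane}.

Let $d\ge3$ and $\X\in\D_d(\rho)$. If $\omega\ne0$, then $F_\X(\sigma)<F_\Fer(\sigma)$ for large $\sigma$, by Proposition~\ref{prop:short}. If $\omega=0$, then $F_\X(\sigma)\le F_\Fer(\sigma)<F_\Y(\sigma)$ for small $\sigma$, by Propositions~\ref{prop:zero} and~\ref{prop:long}. In neither case is $\X$ universally optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Write the kernel of $\X$ in the form \eqref{KT}. If \eqref{logvar} fails, Proposition~\ref{prop:var} shows that $m=0$ and that $T$ is a projection, of finite rank $\rho/b$. Thus $d=2n$ and $\X$ is a Weyl--Heisenberg ensemble. If $d$ is odd, then $m\ge1$. If $d\ge3$ and the law is invariant under rotations, Theorem~\ref{thm:structure} allows us to take $m=d$. In both cases \eqref{logvar} holds.
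\end{proof}

\end{document}
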